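\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\title{\normalsize\bf ON STABLE SYSTEM REALIZATION OF BOUNDED\\
HOLOMORPHIC FUNCTIONS IN SEVERAL VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}
\begin{abstract}
\noindent We prove that every contractive holomorphic operator-valued
function on the polydisk $\DD^N$ is realized, up to order $n$, by a
multiparametric linear system with a Hilbert state space which amplifies
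energy by at most a power of $\log\log n$. For $N\ge5$ a power of
$\log\log n$ is unavoidable. For $N\ge8$ we construct a scalar function in
the polydisk algebra which has no power bounded, output stable realization.
In particular, all its $J$-conservative realizations are unstable, and none
of its realizations admits a storage function comparable to the squared norm.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Every contractive holomorphic operator-valued function on the unit disk is
the transfer function of a conservative scattering system with a Hilbert
state space (see \cite{Ar}). Thus a bound on the input-output map can always
be explained by a model whose inner energy stays under control. J.~Agler
\cite{Ag} extended this to the bidisk by means of And\^o's theorem \cite{An}.
In $N\ge3$ variables conservative systems realize only the Agler--Schur class
\cite{Ag,K1}, and by the example of Kaijser and Varopoulos \cite{V} this
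class misses some contractive functions.

D.S.~Kalyuzhniy-Verbovetzky considered two ways to reach the remaining
functions. In \cite{K2} he kept the conservation law and let the energy be
indefinite. Then every holomorphic germ vanishing at the origin has a
realization, but the conservation law no longer bounds the states. In
\cite{K3} he kept the energy positive and asked whether dissipative systems
suffice; M.T.~Jury \cite{J} showed that they do not. This leaves a more basic
question. Does every bounded holomorphic function on $\DD^N$ have a
realization which is merely \emph{stable}, i.e., which amplifies energy by at
most a constant factor? If not, how much amplification is needed?

We show that for $N\ge5$ the answer to the first question is negative, and
that the amplification needed to reproduce the Taylor coefficients up to
order $n$ lies between two powers of $\log\log n$. The upper estimate holds
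for every $N$. For $N\ge8$ the negative answer holds already for scalar
functions.

The closest earlier results concern von Neumann's inequality. M.~Hartz
\cite{H} proved that the Agler--Schur norm of a scalar polynomial $p$ of
degree $n$ is $O((\log n)^{N-2})\|p\|_\infty$. This gives realizations whose
amplification is a power of $\log n$. The recent preprint \cite{X} announces
that the two norms are not equivalent for $N=3$; its full text was not
available to us, and nothing below depends on it. Such a result excludes
conservative realizations of the multiples of a function. Our examples need
more variables, but they exclude all stable realizations. Other descriptions
of contractive functions on $\DD^N$, by kernel decompositions and auxiliary
test functions, are given in \cite{GKVW,D}.

Several of our tools are known. The factorization of a band-limited
polynomial through a Hankel matrix is a form of an argument used in
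\cite[Section~2]{H}, where its history can be found. The binary grouping of
scales is the Rademacher--Menshov device. The lower estimates use Riesz
products and the Hilbert matrix test for triangular truncation \cite{KP}.
They also use digits read in two different orders, as in the van der Corput
set and in incidence constructions for points and boxes (cf.\ \cite{BCSTT}).

Section~\ref{sec:prelim} fixes the notions of stability and collects two
elementary lemmas. In Section~\ref{sec:main} we state the three main theorems
and draw their consequences for $J$-conservative and dissipative systems. The
theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries on stable multiparametric linear systems}
\label{sec:prelim}
For $t\in\mathbb{Z}^N$ put $|t|=\sum_jt_j$, and write $s\le t$ if
$s_j\le t_j$ for all $j$. Let $e_1,\dots,e_N$ be the standard basis. We
consider systems
\begin{equation}\label{eq:sys}
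\alpha:\quad x(t)=\sum_{j=1}^N\bigl(A_jx(t-e_j)+B_ju(t-e_j)\bigr),\qquad
y(t)=Cx(t)+Du(t),
\end{equation}
where $x,u,y$ take values in Hilbert spaces $\cX,\mathcal U,\mathcal Y$ and
all operators are bounded. With $z\bA=\sum_jz_jA_j$, the \emph{transfer
function} of $\alpha$ is
\[
\theta_\alpha(z)=D+C(I-z\bA)^{-1}z\bB .
\]
We call $\alpha$ a \emph{realization} of $\theta$ if $\theta_\alpha=\theta$
near $0$, and a \emph{realization up to order $n$} if their Taylor
coefficients agree for $|t|\le n$. The supremum norm on $\DD^N$ is denoted by
$\|\cdot\|_\infty$.

For a trajectory with finite support in each layer $|t|=\tau$, the sums
$x_\tau=\sum_{|t|=\tau}x(t)\zeta^t$ and the analogous sums $u_\tau,y_\tau$
satisfy
\begin{equation}\label{eq:slice}
x_{\tau+1}=\zeta\bA\,x_\tau+\zeta\bB\,u_\tau,\qquad
y_\tau=Cx_\tau+Du_\tau\qquad(\zeta\in\TT^N).
\end{equation}

\begin{defn}\label{def:stable}
The \emph{gain} $\gamma(\alpha)$ is the least $\gamma\in[1,\infty]$ such that
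\[
\|x_T\|^2+\sum_{0\le\tau<T}\|y_\tau\|^2\le
\gamma^2\Bigl(\|x_0\|^2+\sum_{0\le\tau<T}\|u_\tau\|^2\Bigr)
\]
for all $\zeta\in\TT^N$, all $T\ge0$ and all solutions of \eqref{eq:slice}.
We call $\alpha$ \emph{stable} if $\gamma(\alpha)<\infty$. Further, with a
constant $K$ independent of $\zeta$ and $T$, we call $\alpha$
\begin{itemize}
\item \emph{power bounded} if $\|(\zeta\bA)^T\|\le K$;
\item \emph{output stable} if
$\sum_{\tau\ge0}\|C(\zeta\bA)^\tau x\|^2\le K^2\|x\|^2$ for all $x\in\cX$;
\item \emph{input stable} if $\|x_T\|^2\le K^2\sum_{\tau<T}\|u_\tau\|^2$
whenever $x_0=0$.
\end{itemize}
\end{defn}

These are the usual notions of the one-parametric theory \cite{St}, imposed
uniformly in $\zeta$. A stable system has the last three properties with
$K=\gamma(\alpha)$. Integration over $\TT^N$ turns each inequality into the
same inequality for \eqref{eq:sys}, with $\|x_\tau\|^2$ replaced by the
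energy $\sum_{|t|=\tau}\|x(t)\|^2$ of a layer, and likewise for $u$ and $y$.

In \cite{K1,K2,K3} the output equation is
$y(t)=\sum_j(C_jx(t-e_j)+D_ju(t-e_j))$. Such a system takes the form
\eqref{eq:sys} when $y$ is adjoined to the state, and this does not affect
the power boundedness of $\zeta\bA$. We apply Definition~\ref{def:stable} to
it in this way. It is \emph{dissipative} if
$\|x_{\tau+1}\|^2+\|y_{\tau+1}\|^2\le\|x_\tau\|^2+\|u_\tau\|^2$ for all
$\zeta\in\TT^N$, and then its gain is $1$. If it is \emph{$J$-conservative}
in the sense of \cite{K2}, where $J=J^*=J^{-1}$, then
\begin{equation}\label{eq:J}
\langle Jx_{\tau+1},x_{\tau+1}\rangle+\|y_{\tau+1}\|^2=
\langle Jx_\tau,x_\tau\rangle+\|u_\tau\|^2 .
\end{equation}
Conversely, a system \eqref{eq:sys} with $D=0$ is of that type, with
$C_j=CA_j$ and $D_j=CB_j$.

We say that $\alpha$ has \emph{memory} $d$ if $(\zeta\bA)^d=0$ for all
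$\zeta$. Then $x_0$ has no influence at times $\tau\ge d$, and $x_T$ does not
depend on the inputs before time $T-d$.

\begin{lem}\label{lem:elem}
{\rm(i)} In a cascade connection the gain is at most the product of the gains,
and the memories add.

{\rm(ii)} An operator polynomial $p$ of degree at most $d$ with
$\|p\|_\infty\le1$ has a realization with memory $d$ whose gain is bounded in
terms of $N$ and $d$. If $p$ depends on one variable, the gain is at most
$\sqrt2$. For $p=z_j^dI$ it equals $1$; we call this system a \emph{delay line}.
\end{lem}
\begin{proof}
For (i), apply the two energy inequalities in turn, and note that the main
operator of a cascade is block triangular. For (ii), take one state
coordinate $x^t\in\mathcal U$ for each monomial $z^t$, $1\le|t|\le d$, in the
variables on which $p$ depends. Put $x^0=u$,
$x^t_{\tau+1}=\zeta_jx_\tau^{t-e_j}$ with $j=\min\{i:t_i>0\}$, and
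$y=\sum_t\hat p_tx^t$. In one variable the initial state can be regarded as
$d$ earlier inputs. Both the final state and the output sequence are then
contractive functions of the extended input sequence. For $p=z_j^dI$ they
consist of complementary parts of that sequence, up to unimodular factors.
\end{proof}

A function $\chi$ on $\mathbb{Z}_+^N$ acts on power series as a
\emph{multiplier}: $\chi\theta=\sum_t\chi(t)\hat\theta_tz^t$. Let
$\omega(s)$ equal $1$ on $[0,1]$, $2-s$ on $[1,2]$, and $0$ for $s\ge2$.

\begin{lem}\label{lem:mult}
For $E\subset\{1,\dots,N\}$ and $d>0$, the multiplier
$\omega(d^{-1}\sum_{j\in E}t_j)$ has norm at most $3$ on bounded holomorphic
functions on $\DD^N$ with values in any Banach space.
\end{lem}
\begin{proof}
We have $\omega(s)=2\Lambda(s/2)-\Lambda(s)$, where
$\Lambda(s)=\max(1-|s|,0)$ is the Fourier transform of a probability measure
on $\mathbb R$. Hence each of the two multipliers defined by $\Lambda$ is an
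average of rotations.
\end{proof}

\section{Stable realizations of bounded holomorphic functions}
\label{sec:main}
Put $\ell(n)=\log\log(n+16)$, so that $\ell(n)\ge1$. For $N\le2$ every
contractive holomorphic function on $\DD^N$ has a realization of gain $1$
\cite{Ag}. Our main results show what remains of this in more variables.

\begin{thm}\label{thm:upper}
For every $N$ there is a constant $c_N$ with the following property. Every
holomorphic operator-valued function $\theta$ on $\DD^N$ with
$\|\theta\|_\infty\le1$ has, for every $n\ge1$, a realization $\alpha$ up to
order $n$ with
\[
\gamma(\alpha)\le c_N\,\ell(n)^{N^2}.
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $N\ge5$. For every $n\ge1$ there is a matrix polynomial $\theta$ of degree
at most $n$, with $\theta(0)=0$ and $\|\theta\|_\infty\le1$, such that every
realization $\alpha$ of $\theta$ up to order $n$ satisfies
\[
\gamma(\alpha)\ge c\,\ell(n)^{1/4},
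\]
where $c>0$ is an absolute constant. Moreover, some contractive holomorphic
operator-valued function on $\DD^N$ has no realization which is both input
stable and output stable.
\end{thm}

\begin{thm}\label{thm:scalar}
Let $N\ge8$. There is a scalar function $f$, holomorphic on $\DD^N$,
continuous on $\overline{\DD}{}^N$ and vanishing at $0$, which has no
realization that is both power bounded and output stable.
\end{thm}

We do not know the exact exponent of $\ell(n)$. We also leave open whether
stable realizations always exist for $N=3,4$, and for scalar functions when
$3\le N\le7$.

\begin{cor}\label{cor}
The function $f$ of Theorem~\ref{thm:scalar} has the following properties.
\begin{description}
\item[(i)] Every $J$-conservative realization of $f$ satisfies
$\sup_{\zeta\in\TT^N,\,T\ge0}\|(\zeta\bA)^T\|=\infty$.
\item[(ii)] No realization of $f$ admits functions $V_\zeta$ on $\cX$,
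$\zeta\in\TT^N$, such that $K^{-1}\|x\|^2\le V_\zeta(x)\le K\|x\|^2$ for some
$K$, and $V_\zeta(x_{\tau+1})+|y_\tau|^2\le V_\zeta(x_\tau)$ along the
solutions of \eqref{eq:slice} with $u=0$.
\item[(iii)] No nonzero constant multiple of $f$ has the form
$P_{22}+P_{21}(I-P_{11})^{-1}P_{12}$, where $P=(P_{ij})_{i,j=1}^2$ is an
operator polynomial of any degree with $\|P\|_\infty\le1$ and $P_{11}(0)=0$.
\end{description}
\end{cor}

The realizations in (i) exist by \cite{K2}. Part (ii) says that the bounded
real lemma with a coercive bounded storage function (see \cite{BGH} for one
variable) fails for $f$, even if one may choose the realization and let the
storage function be nonquadratic and depend on $\zeta$. For linear $P$, part
(iii) answers the question of \cite{K3} negatively up to every constant. For
general $P$ it covers the realization formulas of \cite{AT,BB}, for every
description of $\DD^N$ by a matrix polynomial vanishing at $0$.

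\begin{proof}
(i) By \eqref{eq:J}, if $u=0$ then
$\sum_{\tau=1}^T|y_\tau|^2\le\|x_0\|^2+\|x_T\|^2$. Hence a power bounded
$J$-conservative system is output stable.

(ii) Summation over $\tau$ gives both power boundedness and output stability.

(iii) Realize $P$ with memory $d$ by Lemma~\ref{lem:elem}, and feed its first
output $v$ back into its first input. Since $P_{11}(0)=0$, the result is a
system \eqref{eq:sys}, and it has the stated transfer function. Let $u=0$.
For $\tau<d$ the values $v_\tau,y_\tau$ are $O(\|x_0\|)$, uniformly in
$\zeta$. For $\tau\ge d$ they coincide with the response of $P$ to the input
$(v,0)$ from the zero state. This response is causal and contractive, and its
first component is strictly causal. Therefore, for some $K$ and all $T$,
\[
\sum_{\tau<T}\bigl(\|v_\tau\|^2+|y_\tau|^2\bigr)\le
K\|x_0\|^2+\sum_{\tau<T}\|v_\tau\|^2,\qquad
\sum_{\tau\le T}\|v_\tau\|^2\le K\|x_0\|^2+\sum_{\tau<T}\|v_\tau\|^2 .
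\]
The first inequality is output stability. The second bounds $v_T$. Since for
$T\ge d$ the state $x_T$ is determined by the last $d$ values of $v$, the
system is power bounded. After rescaling the output, this contradicts
Theorem~\ref{thm:scalar}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The upper estimate}
In this subsection $\lesssim$ denotes an inequality up to a factor depending
only on $N$.

\begin{prop}\label{prop:poly}
An operator polynomial $p$ in $N$ variables of degree at most $n$, $n\ge2$,
with $\|p\|_\infty\le1$ has a realization with memory $\lesssim n$ and gain
$\lesssim\ell(n)^{N^2}$.
\end{prop}
\begin{proof}
We use induction on $N$. The case $N=1$ is in Lemma~\ref{lem:elem}. Let
$N\ge2$ and put $G=\ell(n)^{(N-1)^2}$.

\textbf{Step 1: one scale.} Let $1\le a\le n$ be an integer and $M=24N$.
Suppose that a polynomial $g$ is divisible by $z_j^a$, has degree at most
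$Ma$, and $\|g\|_\infty\lesssim1$. Write $g=\sum_iz_j^ig_i(z')$, where $z'$
denotes the other variables, and set
\[
H(z')=[g_{r+s}(z')]_{0\le r\le Ma,\ 0\le s\le a}.
\]
This Hankel matrix is a compression of the operator of multiplication by
$g(\cdot,z')$, so $\|H\|_\infty\le\|g\|_\infty$. The row
$X=(Ma+1)^{-1/2}(z_j^rI)_{r=0}^{Ma}$ and the column
$Y=(a+1)^{-1/2}(z_j^sI)_{s=0}^a$ are contractive. Each $i\in[a,Ma]$ has
exactly $a+1$ representations $i=r+s$. Hence
\[
g=\Bigl(\frac{Ma+1}{a+1}\Bigr)^{1/2}XHY .
\]
By the induction hypothesis and Lemma~\ref{lem:elem}, $g$ has a realization
with memory $\lesssim a$ and gain $\lesssim G$.

\textbf{Step 2: a tree of multipliers.} Let $m$ be the least integer with
$2^m\ge n$. Put $V_0=0$, $V_k(t)=\omega(|t|/(6N2^k))$ for $k\ge1$, and
$\varphi_k=V_{k+1}-V_k$. Then $p=\sum_{k<m}\varphi_kp$, and $\varphi_kp=0$
for $k\ge m$. For $k\ge1$ the function $\varphi_k$ vanishes unless
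$6N2^k<|t|<24N2^k$.

For $k\ge1$ put $k^\pm=k\pm h$, where $h$ is the largest power of $2$
dividing $k$. If $k$ has $r$ binary digits equal to $1$, let $k_i$ be obtained
by keeping the leading $i$ of them, so that $k_1<\dots<k_r=k$. A \emph{node}
is a tuple
\[
w=(k;j_1,\dots,j_r),\qquad 0\le k<m,\quad 1\le j_1\le\dots\le j_r\le N .
\]
We call $k$ its index. The node of index $0$ is the root, and the parent of
any other node $w$ is $(k^-;j_1,\dots,j_{r-1})$. The indices of the
descendants of $w$, including $w$, are the integers $k'<m$ in $[k,k^+)$.

Let $\sigma_1,\dots,\sigma_{N-1}$ be independent random variables, uniform on
$[3,6]$. Let $I_k(t)$ be the least $j<N$ with $t_j\ge\sigma_j2^k$, and
$I_k(t)=N$ if there is none. Define
\[
\chi_w(t)=\operatorname{Prob}\{I_{k_i}(t)=j_i\text{ for }i=1,\dots,r\}.
\]
Since $I_k(t)$ is nondecreasing in $k$, the sum of $\chi_{w'}$ over the
descendants $w'$ of $w$ of any one index that occurs equals $\chi_w$.

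The event defining $\chi_w$ is the intersection, over $j<N$, of the
independent events $\sigma_j2^{k'}\le t_j<\sigma_j2^{k''}$. Here $k'$ is the
largest $k_i$ with $j_i=j$, $k''$ is the least $k_i$ with $j_i>j$, and an
inequality is omitted if there is no such $i$. Also
$\operatorname{Prob}\{t_j<\sigma_j2^k\}=\omega(t_j/(3\cdot2^k))$. By
Lemma~\ref{lem:mult}, the multiplier $\chi_w$ has norm at most $6^{N-1}$.

Put $d_0=0$ and $d_k=2^k$ for $k\ge1$. For $w$ other than the root let
$\delta_w=z_{j_r}^{d_k-d_{k^-}}$, and let $\mu_w$ be the product of these
monomials along the path from the root to $w$. If $j$ occurs among
$j_1,\dots,j_r$, the exponent of $z_j$ in $\mu_w$ is at most $2^{k_i}$, where
$i$ is the last position with $j_i=j$; otherwise it is $0$. On the other
hand, $\chi_w(t)\varphi_k(t)\ne0$ implies $t_{j_i}\ge3\cdot2^{k_i}$ for all
$i$. This is clear for $j_i<N$. For $j_i=N$ it follows from $|t|>6N2^k$ and
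$t_j<6\cdot2^{k}$, $j<N$. Consequently,
\[
\chi_w\varphi_kp=\mu_w^2g_w,
\]
where $g_w$ is a polynomial satisfying the assumptions of Step~1 with $a=2^k$
and $j=j_r$. At the root put $g_w=\varphi_0p$, which has degree less than
$24N$.

Define $F_w=g_w+\sum_{w'}\delta_{w'}^2F_{w'}$, the sum being over the children
of $w$. At the root $F_w=p$. At any other node
$\mu_w^2F_w=\chi_w(V_{k^+}-V_k)p$, whence
\begin{equation}\label{eq:F}
\|F_w\|_\infty\le6^N,\qquad \deg F_w\lesssim2^{k^+}.
\end{equation}

\textbf{Step 3: the system.} At each node $w$ place a \emph{box}, i.e., a
realization of $g_w$ from Step~1 (at the root, from Lemma~\ref{lem:elem}). At
each node other than the root place also two delay lines realizing
$\delta_w$, called descending and ascending. We connect them by signals $u^w$
and $y^w$. At the root these are the input and the output of the whole
system. The descending line of $w$ receives the $u$-signal of the parent and
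produces $u^w$. The box of $w$ receives $u^w$. The signal $y^w$ is the sum of
the output of this box and the outputs of the ascending lines of the children
of $w$. Finally, $y^w$ feeds the ascending line of $w$.

By the recursion for $F_w$, the resulting system realizes $p$. A signal
travels down a branch, through one box, and up the same branch. So the memory
is $\lesssim2^m\lesssim n$.

\textbf{Step 4: the gain.} Fix $\zeta$ and $T$. We have to estimate the operator
\[
\Phi:\bigl(x_0,(u_\tau)_{\tau<T}\bigr)\mapsto\bigl(x_T,(y_\tau)_{\tau<T}\bigr).
\]
Call the initial states of the box and the two lines of $w$ the \emph{data}
at $w$, and their states at time $T$ the \emph{result} at $w$. Include the
input sequence in the data at the root, and the output sequence in the result
at the root. This writes $\Phi$ as a block matrix $[\Phi_{w'w}]$, and
$\Phi_{w'w}=0$ unless $w$ and $w'$ lie on one branch.

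Lines have gain $1$ and boxes have gain $\lesssim G$. Moreover, the part of
$y^w$ caused by $u^w$ is the convolution of $u^w$ with the coefficients of
$\lambda\mapsto F_w(\lambda\zeta)$, which is controlled by \eqref{eq:F}. For a
node $w$ of index $k\ge1$ put
\[
W_w=[\,d_{k^-},\ c\,2^{k^+}],
\]
with $c$ sufficiently large in terms of $N$. Let $w,w'$ have indices $k,k'$.
We obtain three facts.
\begin{description}
\item[(a)] $\|\Phi_{ww}\|\lesssim G$.
\item[(b)] Let $w'$ be a proper ancestor of $w$. Data of norm $1$ at $w$
affect the result at $w'$ only through a contribution to $y^{w'}$. This
contribution has norm $\lesssim G$ and is supported at the times $\tau$ with
$\tau+d_{k'}\in W_w$. Indeed, the ascending line of $w$ emits it during a time
$\lesssim2^{k^+}$ starting at $0$, and it is then delayed by $d_{k^-}-d_{k'}$.
The passage from $y^{w'}$ to the result at $w'$ is contractive.
\item[(c)] Let $w$ be a proper ancestor of $w'$. Data of norm $1$ at $w$
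affect the result at $w'$ only through the signal $u^w$ which they produce,
and this signal has norm at most $1$. The result is obtained by an operator of
norm $\lesssim G$ from the values $u^w_\tau$ with $T-\tau+d_k\in W_{w'}$.
Indeed, the signal reaches the descending line of $w'$ with the delay
$d_{(k')^-}-d_k$, and only what enters that line within a time
$\lesssim2^{(k')^+}$ before $T$ matters.
\end{description}

Divide the nodes into classes. The root forms one class. Two other nodes are
in the same class if they have the same $k^+-k$ and the same
$(j_1,\dots,j_r)$. The indices have $\lesssim\ell(n)$ binary digits, and the
sequences $(j_i)$ are monotone. Hence there are $\lesssim\ell(n)^{N+1}$
classes. A node has at most one ancestor in each class. Within a class the
intervals $[k^-,k^+)$ are disjoint, so a given number lies in $\lesssim1$ of
the intervals $W_w$.

Consider the submatrix of $\Phi$ with columns in one class and rows in one
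class. If the two classes have the same depth $r$, it is block diagonal or
zero, and (a) applies. If the columns are deeper, it is a direct sum of rows,
and in each row the signals in (b) have boundedly overlapping supports. If
the rows are deeper, it is a direct sum of columns, and in each column the
sets of times in (c) overlap boundedly. In all cases the submatrix has norm
$\lesssim G$. Therefore
\[
\|\Phi\|\lesssim\ell(n)^{N+1}G\le\ell(n)^{N^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply the multiplier $\omega(|t|/n)$ to $\theta$. The result $p$ has degree
less than $2n$ and norm at most $3$, and it agrees with $\theta$ up to order
$n$. Realize $p/3$ by Proposition~\ref{prop:poly} and multiply the output by
$3$.
\end{proof}

\subsection{The lower estimate}
Both negative results use a complete ordered $r$-ary tree $\cT$ with levels
$1,\dots,S$, the root being on level $1$. From now on $m$ is the number of its
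nodes. We write $i\subseteq k$ if $i$ is $k$ or a descendant of $k$, and
$i\prec k$ if $i$ and $k$ are not on one branch and $i$ lies to the left of
$k$. A \emph{chain} is a subset of a branch. Let $l(k)$ be the leftmost leaf
$l\subseteq k$.

Number the nodes by $1,\dots,m$ from left to right in two ways. The numbering
$\pi$ (post-order) lists each node after its descendants, and $\rho$
(pre-order) lists it before them. Thus
\begin{equation}\label{eq:orders}
\begin{aligned}
\pi(i)<\pi(k),\ \rho(i)<\rho(k)&\iff i\prec k,\\
\pi(i)\le\pi(k),\ \rho(i)\ge\rho(k)&\iff i\subseteq k .
\end{aligned}
\end{equation}
Also, $\pi(i)<\pi(l(k))$ for $i\prec k$, and $\pi(i)\ge\pi(l(k))$ for
$i\subseteq k$. For families indexed by $\cT$ we write
$\nu a=\sum_i\nu_ia_i$.

\begin{lem}\label{lem:digits}
Let $L\ge1$, $R\ge8L$, and $R_{i+1}\ge RR_i>0$. Let $\nu_i$ be integers with
$|\nu_i|\le2L$. Then $|\sum_{i<s}\nu_iR_i|\le4LR_s/R$. If
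$|\sum_i\nu_iR_i|<R_s/2$, then $\nu_i=0$ for all $i\ge s$.
\end{lem}
\begin{proof}
The first statement follows by summing a geometric series. For the second,
apply the first to the largest index with $\nu_i\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The idea is to stop the system on one layer, change the signs of some states,
and let it run on. Causality will determine the new output, whatever the
realization. We write the proof for $N=5$; for larger $N$, append zero
coordinates.

\textbf{Step 1: lattice points.} Take $r=2$, $L=2m$, $R=2000L$, and
\[
a_i=R^{m+2+\pi(i)},\quad b_i=R^{\rho(i)},\quad
v_i=(a_i,-a_i,b_i,-b_i,0),\quad \sigma_k=a_{l(k)}/100 .
\]
For a leaf $l$ and a node $k$ put
\[
p_l=\bigl(-a_l/10,\,-a_l/10,\,0,\,0,\,\pi(l)\bigr),\qquad
q_k=\bigl(a_k-\sigma_k,\,-\sigma_k,\,2b_k,\,2b_k,\,\pi(k)\bigr).
\]
Then $|p_l|<0<|q_k|$ and $|v_i|=0$. We claim that, for integers
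$|\nu_i|\le L$, the relation $p_l+\nu v\le q_k$ holds if and only if
\begin{equation}\label{eq:edge}
l\subseteq k,\qquad \nu_k\in\{0,1\},\qquad
\nu_i=0\ \text{ unless $i=k$ or $i\prec k$}.
\end{equation}
The relation means that
\begin{equation}\label{eq:ineq}
\sigma_k-a_l/10\le\nu a\le a_k-\sigma_k+a_l/10,\qquad
|\nu b|\le2b_k,\qquad \pi(l)\le\pi(k).
\end{equation}
Assume \eqref{eq:ineq}. Then $a_l\le a_k$ and $|\nu a|\le2a_k$. By
Lemma~\ref{lem:digits} and \eqref{eq:orders}, the last condition of
\eqref{eq:edge} holds. That condition implies
\begin{equation}\label{eq:near}
|\nu a-\nu_ka_k|\le\sigma_k/4,\qquad |\nu b-\nu_kb_k|\le b_k .
\end{equation}
Now \eqref{eq:ineq} gives $\nu_k\in\{0,1\}$ and, in both cases,
$a_l/10\ge3\sigma_k/4$. This excludes $l\prec k$, for which
$a_l\le100\sigma_k/R$. So $l\subseteq k$. Conversely, \eqref{eq:edge} gives
\eqref{eq:near} and $a_l/10\ge10\sigma_k$, and \eqref{eq:ineq} follows.

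\textbf{Step 2: the polynomial.} Let $h_k$ be the indicator of the set of
leaves $l\subseteq k$, normalized in $\ell^2$. Define a matrix $\theta$, with
rows indexed by nodes and columns by leaves, by
\[
\theta_{kl}(z)=\frac15\,h_k(l)\,z^{q_k-p_l}\,(1-z^{-v_k})
\prod_{i\prec k}\frac{1+z^{-v_i}}2 .
\]
By Step~1 it is a polynomial, and $\theta(0)=0$. All the numbers $|q_k-p_l|$,
and hence its degree, are at most $n_S:=2R^{2m+2}$.

Fix $\zeta\in\TT^5$ and put $\epsilon_i=|1-\zeta^{-v_i}|^2/4$. For a vector
$u$, set $u'_l=\zeta^{-p_l}u_l$. Then
\[
\|\theta(\zeta)u\|^2=\frac4{25}\sum_k\epsilon_k\prod_{i\prec k}(1-\epsilon_i)\,
|\langle u',h_k\rangle|^2 .
\]
Mark the nodes $i$ independently with probabilities $\epsilon_i$. The last sum
is the expectation of $\sum|\langle u',h_k\rangle|^2$ over the marked nodes
$k$ with no marked $i\prec k$. These nodes form a chain. The Gram matrix of
the vectors $h_k$ along a branch is $[2^{-|s-s'|/2}]$, whose row sums are less
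than $6$. Hence $\|\theta\|_\infty^2\le24/25$.

\textbf{Step 3: the signs.} Let $\Omega=\{1,\dots,L\}^{\cT}$. For
$\mu,\mu'\in\Omega$ call $P=p_l+\mu v$ an input point and $Q=q_k+\mu'v$ an
output point. By Lemma~\ref{lem:digits}, $P$ determines $(l,\mu)$ and $Q$
determines $(k,\mu')$. Consider a triple $P\le t\le Q$ with $|t|=0$. Then
$\nu=\mu-\mu'$ satisfies \eqref{eq:edge}, and we call $\nu_k\in\{0,1\}$ the
\emph{type} of the triple.

We have $0\le t_3+t_4+t_5\le4b_k+m\le\sigma_k/4$, so
$-\sigma_k/4\le t_1+t_2\le0$. The first two coordinates of $P\le t\le Q$ now
give
\[
|t_1-\mu a|\le a_k/10,\qquad
\mu'a+3\sigma_k/4\le t_1\le\mu'a+a_k-\sigma_k .
\]
By \eqref{eq:near}, type $0$ implies $t_1>\mu a$ and $t_1<\mu'a+a_k/2$, while
type $1$ implies the two opposite inequalities. Thus the type is determined by
$(P,t)$, and it is also determined by $(t,Q)$. Comparing two triples $(P,t,Q)$
and $(P',t,Q')$ with $(P,t,Q')$, we see that it depends on $t$ alone. Put
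$\varepsilon(t)=-1$ if $t$ occurs in a triple of type $1$, and
$\varepsilon(t)=1$ at the other points of the layer $|t|=0$.

\textbf{Step 4: the estimate.} Let $\alpha$ realize $\theta$ up to order
$n_S$, and let it be input stable and output stable with constant $K$. Start
from the zero state. At each input point $p_l+\mu v$ apply the $l$-th basis
vector multiplied by $2^{-(S-1)/2}$, and apply no other input. The total input
energy is $L^m$. Multiply the resulting states on the layer $|t|=0$ by
$\varepsilon(t)$ and let the system run on. The output $y'$ on the layers
$|t|\ge0$ has energy at most $K^4L^m$.

Let $O_s$ and $I_s$, $s\ge0$, be the Taylor coefficients of $C(I-z\bA)^{-1}$
and of $(I-z\bA)^{-1}z\bB$. At an output point $Q=q_k+\mu'v$ we get
\[
y'(Q)=\sum_{P}\ \sum_{P\le t\le Q,\ |t|=0}\varepsilon(t)\,O_{Q-t}I_{t-P}\,u(P)
=\sum_{P\le Q}(-1)^{\nu_k}\hat\theta_{Q-P}\,u(P).
\]
The factor $(-1)^{\nu_k}$ cancels the signs of the coefficients of
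$\theta_{kl}$, and the moduli of these coefficients add up to $2h_k(l)/5$. If
all $\mu'_i<L$, then all these coefficients occur in the sum. So for $k$ on
level $s$ the $k$-th component of $y'(Q)$ is
\[
\frac25\,2^{-(S-1)/2}\sum_lh_k(l)=\frac25\,2^{-(s-1)/2}.
\]
There are $2^{s-1}$ nodes on level $s$, and $(L-1)^m\ge L^m/2$ such $\mu'$.
Therefore
\begin{equation}\label{eq:K4}
K^4\ge2S/25 .
\end{equation}

Since $m=2^S-1$, we have $\ell(n_S)=O(S)$. The first assertion follows by
taking the largest $S$ with $n_S\le n$; if there is none, it follows from
$\gamma(\alpha)\ge1$. For the second assertion take the direct sum of the
polynomials $\theta$ over all $S$. An input stable and output stable
realization of it would give realizations of all the summands with a common
$K$, contrary to \eqref{eq:K4}.
\end{proof}

\subsection{The scalar example}
\begin{prop}\label{prop:scalar}
Let $N\ge8$ and $S\ge2$. There are finitely many scalar homogeneous
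polynomials $f_k$ with $\sum_k|f_k|\le4$ on $\TT^N$, whose degrees $n_k$ are
distinct and exceed any prescribed number, and which have the following
property. Let $\alpha$ be power bounded and output stable with constant
$K\ge1$, and let $\|\zeta\bB\|\le K$ on $\TT^N$. If $\varepsilon>0$ and
$C(z\bA)^{n_k-1}z\bB=\varepsilon f_k(z)$ for all $k$, then
\[
\varepsilon(\log S-1)\le25K^4 .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: the polynomials.} Use the tree $\cT$ with $r=S^2$. On $\TT$
put $\phi(s)=|1-s|^2/4$ and $\psi=(1-\phi)^{L_0}$, where $L_0$ is so large
that $\psi(s)\le m^{-2}$ whenever $|1-s|\ge m^{-2}$. Let $L\ge L_0$ be an
integer to be chosen in Step~2, and let $R$ be any positive multiple of
$8000L$. Put
\[
a_i=R^{2(m+\pi(i))},\quad b_i=R^{\rho(i)},\quad c_i=R^{m+1-\rho(i)},\quad
T_k=\frac{a_{l(k)}}{10R},\quad \sigma_k=\frac{T_k}{100}.
\]
Define Laurent monomials of total degree zero
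\[
\xi_i=\Bigl(\frac{z_3z_4}{z_1z_2}\Bigr)^{a_i}\Bigl(\frac{z_5}{z_6}\Bigr)^{b_i},
\quad
\eta_i=\Bigl(\frac{z_1}{z_2}\Bigr)^{a_i/R}\Bigl(\frac{z_7}{z_8}\Bigr)^{c_i},
\quad
\eta'_i=\Bigl(\frac{z_3}{z_4}\Bigr)^{a_i/R}\Bigl(\frac{z_7}{z_8}\Bigr)^{c_i}.
\]
A \emph{word} is a product
$w=\prod_i\xi_i^{\nu_i}\eta_i^{\kappa_i}(\eta'_i)^{\kappa'_i}$ with integer
exponents of modulus at most $L$. By Lemma~\ref{lem:digits}, applied to the
powers of $z_5$, $z_1$ and $z_3$, a word determines its exponents. By the same
lemma, the factors with $i\prec k$ contribute at most $\sigma_k$ in modulus to
the power of each of $z_1,\dots,z_4$, and at most $b_k$ to the powers of $z_5$
and $z_6$. Set
\begin{gather*}
M_k=(z_1z_2)^{a_k+\sigma_k}(z_3z_4)^{\sigma_k}(z_5z_6)^{2b_k}(z_7z_8)^{2c_k},\\
\Xi_k=\prod_{i\prec k}\psi(\xi_i)\,\psi(\eta_i/\eta'_i),\qquad
Q_k(\eta)=\phi(\eta_k)\prod_{i\subsetneq k}(1-\phi(\eta_i)),\\
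f_k=M_k\,\Xi_k\,\bigl(Q_k(\eta)-\xi_kQ_k(\eta')\bigr).
\end{gather*}
The factor $\Xi_k$ does not involve $z_7,z_8$. In $Q_k(\eta)$ the powers of
$z_1,z_2$ are at most $2a_k/R$ in modulus, and those of $z_7,z_8$ are at most
$2c_k$. The same holds for $Q_k(\eta')$ with $z_3,z_4$ in place of $z_1,z_2$.
Hence $f_k$ is a polynomial. It is homogeneous of degree $n_k=\deg M_k$. Since
$4b_k+4c_k\le\sigma_k$, we have $2a_k\le n_k\le3a_k$. So the degrees are
distinct, and they are large when $R$ is large.

Fix a point of $\TT^N$. Call $i$ \emph{bad} if $|1-\xi_i|\ge m^{-2}$ or
$|\eta_i-\eta'_i|\ge m^{-2}$. If some $i\prec k$ is bad, then
$|f_k|\le2m^{-2}$. If no $i\subseteq k$ is bad, then
\[
|f_k|\le|1-\xi_k|+\sum_{i\subseteq k}|\eta_i-\eta'_i|\le2/m .
\]
These two kinds of nodes contribute at most $2$ to $\sum_k|f_k|$. Two of the
remaining nodes cannot satisfy $k\prec k'$, because a bad $i\subseteq k$ would
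satisfy $i\prec k'$. So they form a chain. If the nodes are marked
independently with probabilities $\phi(\eta_i)$, then $Q_k(\eta)$ is the
probability that $k$ is marked and its proper descendants are not. Along a
chain these events are disjoint. Thus the remaining nodes contribute at most
$\sum_k(Q_k(\eta)+Q_k(\eta'))\le2$, and $\sum_k|f_k|\le4$.

\textbf{Step 2: the functionals.} Let $F$ be the Fej\'er kernel of degree $L$.
For $q\in\{\pm1\}^{\cT}$ consider the Riesz product
\[
d\mu_q=\prod_iF(\xi_i)F(q_i\eta_i)F(q_i\eta'_i)\,d\zeta ,
\]
where $d\zeta$ is the normalized Haar measure on $\TT^N$. It is a probability
measure. A Laurent monomial which is not a word has integral zero. For a word,
\begin{equation}\label{eq:riesz}
\int w\,d\mu_q=\prod_i\hat F(\nu_i)\hat F(\kappa_i)\hat F(\kappa'_i)\,
q_i^{\kappa_i+\kappa'_i}.
\end{equation}

Suppose that $w$ is a word and $M_kw$ has no negative powers. Then the powers
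of the variables in $w$ are at most $n_k$ in modulus, so $|\nu a|$,
$|\kappa a|$ and $|\kappa'a|$ are at most $3Ra_k$. By Lemma~\ref{lem:digits},
$\nu_i=\kappa_i=\kappa'_i=0$ for $\pi(i)>\pi(k)$. The last four variables give
$|\nu b|\le2b_k$ and $|(\kappa+\kappa')c|\le2c_k$. By Lemma~\ref{lem:digits}
and \eqref{eq:orders},
\begin{equation}\label{eq:see}
\nu_i=0\ \text{ unless $i=k$ or $i\prec k$};\qquad
\kappa_i+\kappa'_i=0\ \text{ unless $i\subseteq k$}.
\end{equation}
Consequently the degrees of $M_kw$ in $(z_3,z_4)$ and in $(z_1,z_2)$ differ by
at most $4\sigma_k$ from $2\nu_ka_k$ and $2(1-\nu_k)a_k$, respectively. This
leaves two possibilities:
\begin{description}
\item[type 0:] $\nu_k=0$, and $M_kw$ has degree at most $T_k/10$ in $(z_3,z_4)$;
\item[type 1:] $\nu_k=1$, and $M_kw$ has total degree at most $T_k/10$ in the
other variables.
\end{description}

For a polynomial $g$ put
\[
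\lambda_k(g)=\int g\,\overline{M_k}\,d\mu_q,\qquad\text{where $q_k=-1$ and
$q_i=1$ for $i\subsetneq k$.}
\]
By \eqref{eq:riesz} and \eqref{eq:see}, \emph{the other values $q_i$ do not
matter}. The number $\lambda_k(g)$ is a linear combination of the coefficients
of $g$ at the monomials of types $0$ and $1$. Let $\lambda_k^0(g)$ be the part
which comes from type $0$. Then
$\lambda_k^0(f_k)=\int\Xi_kQ_k(\eta)\,d\mu_q$. By \eqref{eq:riesz} this real
number does not depend on $R$. As $L\to\infty$ it tends to the value of
$\Xi_kQ_k(\eta)$ at $\xi_i=1$, $\eta_i=\eta'_i=q_i$, which is $1$. Fix $L$ so
that $\lambda^0_k(f_k)\ge1/2$ for all $k$.

\textbf{Step 3: truncated states.} Let $\alpha$ be as in the statement. For a
node $i$, let $x_i(z)$ be the result of applying the multiplier
$\omega(4(t_3+t_4)/T_i)$ to the $\cX$-valued polynomial $(z\bA)^{T_i-1}z\bB$.
It is homogeneous of degree $T_i$, and $\|x_i\|_\infty\le3K^2$ by
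Lemma~\ref{lem:mult}. If $i$ and $k$ are on one branch, then $T_i\le n_k$, and
we put
\[
G(k,i)=\lambda_k\bigl(C(z\bA)^{n_k-T_i}x_i(z)\bigr).
\]

Suppose first that $i\subseteq k$, so that $T_i\ge T_k$. A divisor $z^t$ of
degree $T_i$ of a monomial of type $0$ has $t_3+t_4\le T_i/4$, and the
multiplier equals $1$ there. A divisor of degree $T_i$ of a monomial of type
$1$ has $t_3+t_4\ge T_i/2$, and the multiplier vanishes there. So
$C(z\bA)^{n_k-T_i}x_i$ has the same coefficients of type $0$ as
$\varepsilon f_k$, and its coefficients of type $1$ vanish. Hence
\begin{equation}\label{eq:big}
G(k,i)=\varepsilon\lambda_k^0(f_k)\ge\varepsilon/2\qquad(i\subseteq k).
\end{equation}

Next fix $i$ and a level $s$ deeper than that of $i$. Let $q=-1$ exactly on
level $s$. This one $q$ represents $\lambda_k$ for all $k$ on level $s$. Since
the $n_k$ are distinct, the Cauchy--Schwarz inequality and output stability
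give
\[
\sum_{k\subset i,\ k\text{ on level }s}|G(k,i)|^2\le
\int\sum_{\tau\ge0}|C(\zeta\bA)^\tau x_i(\zeta)|^2\,d\mu_q\le9K^6 .
\]
The sum on the left has at least $r=S^2$ terms. Averaging over all branches,
we find a branch $k_1\supset k_2\supset\dots\supset k_S=l$ with
\begin{equation}\label{eq:small}
\sum_{s>s'}|G(k_s,k_{s'})|^2\le9K^6 .
\end{equation}

\textbf{Step 4: factorization at the time $T_l$.} Let $\mathcal H$ be the
space of $\cX$-valued homogeneous polynomials of degree $T_l$, with the norm
of $L^2(\mu_{\mathbf 1})$, where $\mathbf 1=(1,\dots,1)$. For
$x\in\mathcal H$, the powers of the variables in the trigonometric polynomial
$\|x(\zeta)\|^2$ are at most $T_l$ in modulus. So a word occurring in it has
$|\kappa a|,|\kappa'a|\le RT_l=a_l/10$, and therefore $\kappa_i=\kappa'_i=0$
for $\pi(i)\ge\pi(l)$. Since $\pi(k_s)\ge\pi(l)$, formula \eqref{eq:riesz}
shows that $\|x\|_{L^2(\mu_q)}=\|x\|_{\mathcal H}$ when $q=-1$ only at $k_s$.
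As $\|C(\zeta\bA)^\tau\|\le K$, the functional
\[
x\mapsto\lambda_{k_s}\bigl(C(z\bA)^{n_{k_s}-T_l}x\bigr)
\]
has norm at most $K$ on $\mathcal H$. Its value at the vector
$(z\bA)^{T_l-T_{k_{s'}}}x_{k_{s'}}$, whose norm is at most $3K^3$, is
$G(k_s,k_{s'})$. Thus
\[
G(k_s,k_{s'})=\langle X_{s'},Y_s\rangle,\qquad
\|X_{s'}\|\le3K^3,\quad\|Y_s\|\le K .
\]
The Hilbert matrix $[1/(s'-s)]_{s\ne s'}$, with zero diagonal, has norm at
most $\pi$. Hence
\[
\Bigl|\sum_{s\ne s'}\frac{G(k_s,k_{s'})}{s'-s}\Bigr|\le3\pi K^4S .
\]
By \eqref{eq:big}, the terms with $s'>s$ add up to at least
\[
\frac\varepsilon2\sum_{d=1}^{S-1}\frac{S-d}d\ge\frac\varepsilon2\,S(\log S-1).
\]
By \eqref{eq:small} and the Cauchy--Schwarz inequality, the other terms add up
to at most $3K^3S$ in modulus. Therefore
$\varepsilon(\log S-1)\le6(\pi+1)K^4\le25K^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For $j\ge1$ apply Proposition~\ref{prop:scalar} with an integer
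$S_j\ge\exp(j^3)$, choosing all the degrees larger than those used before. Let
$f^{(j)}$ be the sum of the polynomials obtained, and put
$f=\sum_jj^{-2}f^{(j)}$. The series converges uniformly on
$\overline{\DD}{}^N$, and $f(0)=0$. If $f$ had a power bounded and output
stable realization, then the proposition would give $j^{-2}(j^3-1)\le25K^4$
for one constant $K$ and all $j$. This is impossible.
\end{proof}

\noindent 2020 Mathematics Subject Classification: 47A48, 47A13, 47B50, 93B15,
93C35
\end{document}
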